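\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fV}{\mathfrak{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large A gluing approach to the $E_8$-description\\ of the moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimakura described the moonshine vertex operator algebra as an extension of $(V_{\sqrt2E_8}^+)^{\otimes3}$. He proved that the full subalgebras of this type are all conjugate, with stabilizer $2^{15}.(2^{20}:(\SL_5(2)\times\Sym_3))$. In this article, we give a shorter proof. An inequality in weight $2$ replaces the existence theory and the module theory of simple current extensions, as well as the characterization of the moonshine vertex operator algebra. One gluing lemma for quadratic spaces then yields both the conjugacy and the stabilizer.
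\end{abstract}

\section*{Introduction}

The Golay code, the Leech lattice and the moonshine vertex operator algebra (VOA) $V^\natural$ of \cite{FLM} can each be assembled from three copies of a smaller object. For the code this is Turyn's construction. For the lattice it is due to Lepowsky and Meurman \cite{LM}, and was developed by Griess \cite{Gr99}. For $V^\natural$ the smaller object is $V=V_{\sqrt2E_8}^+$, and Miyamoto \cite{Mi} obtained $V^\natural$ as an extension of $U=V^{\otimes3}$.

The irreducible $V$-modules form a $10$-dimensional quadratic space $R$ over $\F_2$, so the irreducible $U$-modules are indexed by $R^3$. Call a maximal totally singular subspace $\cS$ of $R^3$ {\it admissible} if the modules indexed by its non-zero vectors have lowest weight at least $2$. Let $\fV(\cS)$ be the direct sum of the modules indexed by $\cS$. Shimakura \cite[Theorems 4.10 and 4.17]{Sh11} proved the following.
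\begin{itemize}
\item For every admissible $\cS$, the module $\fV(\cS)$ is a VOA isomorphic to $V^\natural$.
\item The full subVOAs of $V^\natural$ isomorphic to $U$ form one orbit under $\Aut(V^\natural)$.
\item The stabilizer of such a subVOA has the shape $2^{15}.(2^{20}:(\SL_5(2)\times\Sym_3))$.
\end{itemize}
Griess and Lam \cite{GL} took these results as the starting point of an existence proof for the Monster. Lam and Shimakura \cite{LS} went on to study all maximal totally singular subspaces of $R^3$.

The original proof obtains a VOA structure on $\fV(\cS)$ from an existence theorem for simple current extensions. It relates the maximality of $\cS$ to holomorphicity through the module theory of these extensions (see \cite{LY08} for both). It then identifies $\fV(\cS)$ by the characterization of $V^\natural$ among framed VOAs in \cite{LY07}. This last step is now also covered by the computer-assisted uniqueness theorem in the preprint \cite{DJJR}.

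\medskip

In this article, we prove the three statements (Theorem \ref{Main}) without any of these tools. We work with embeddings of $U$ into $V^\natural$, so that no VOA has to be constructed or recognized. The argument has three steps.

First, an admissible subspace is the graph of an isometry which glues the third copy of $R$ to the other two (Lemma \ref{Glue}). The orthogonal group of the third copy permutes these isometries simply transitively. Together with Witt's theorem, this gives the uniqueness of $\cS$ and its stabilizer at the same time (Theorem \ref{Quad}).

Next, any embedding of $U$ as a full subVOA of $V^\natural$ determines a totally singular subspace $\cS$. An estimate of the weight $2$ subspace gives
$$196884\le 3\times156+3\times31\times8^2+8\,|\cS|.$$
Hence $|\cS|>2^{14}$, and $\cS$ is maximal (Proposition \ref{Max}).

Finally, the three tensor factors of $U$ can be recovered from the weight $1$ subspaces of its modules, which determines $\Aut(U)$ (Proposition \ref{AutU}). The theorem then follows from the uniqueness of simple current extensions, whose short proof we include.

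\medskip

Several of the ideas have precedents. Gluing along an isometry is standard for lattices \cite{Ni,CS}. It is used for the stabilizer of $V\otimes V_{BW_{16}}^+$ in \cite[Section 2.1]{GL}, where $BW_{16}$ is the Barnes--Wall lattice (see also \cite{Sh07}). Starting from a copy of $U$ inside $V^\natural$ is suggested in \cite[Remark 4.12]{Sh11} as a way to avoid \cite{LY07}. That route needs the explicit decomposition of $V^\natural$ over one particular copy, whereas our inequality needs no decomposition and treats every copy. The inequality itself is a rough form of the count in \cite[Proposition 4.15]{Sh11}, used in the opposite direction.

As in \cite{Sh11}, we take as known the existence of $V^\natural$ and the modules, fusion rules and automorphism group of the single factor $V$. We use no result proved in \cite{Sh11} and no property of the Monster.

\paragraph{Notations}
\begin{center}
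\begin{small}
\begin{tabular}{ll}
$2^n$& An elementary abelian group of order $2^n$.\\
$A.B$, $A:B$& An extension, a split extension, with normal subgroup $A$ and quotient $B$.\\
$(R^k,q^k)$& The orthogonal sum of $k$ copies of a quadratic space $(R,q)$.\\
$O(R)$& The isometry group of $(R,q)$.\\
$\cS^*$& The character group $\Hom(\cS,\C^\times)$.\\
$M_n$& The weight $n$ subspace of a module $M$.\\
$V$, $U$& The VOAs $V_{\sqrt2E_8}^+$ and $V\otimes V\otimes V$.\\
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}
This section lists the known results on which the proof rests.

\subsection{Quadratic spaces and orthogonal groups}
Let $(R,q)$ be a non-singular quadratic space over $\F_2$ of plus type and dimension $2m$, with bilinear form $\langle a,b\rangle=q(a+b)+q(a)+q(b)$. We may write $R=\Phi\oplus\Psi$, where $\Phi$ and $\Psi$ are copies of $\F_2^m$ and $q(x,y)=x\cdot y$. A vector is {\it singular}, and a subspace {\it totally singular}, if $q$ vanishes on it. The maximal totally singular subspaces have dimension $m$.

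\begin{lem}\label{Witt} {\rm (cf.\ \cite{Ta})}
\begin{enumerate}[{\rm (1)}]
\item {\rm (Witt)} An injective linear map from a subspace of $R$ to $R$ which preserves $q$ extends to an element of $O(R)$.
\item The stabilizer of $\Phi$ in $O(R)$ is $N:D$. Here $N\cong2^{\binom m2}$ consists of the maps $(x,y)\mapsto(x+Ay,y)$ with $A$ alternating, and $D\cong\SL_m(2)$ consists of the maps $(x,y)\mapsto(Bx,{}^tB^{-1}y)$ with $B$ invertible.
\end{enumerate}
\end{lem}

Following \cite{Sh11}, put $w(0)=0$, put $w(a)=1$ if $q(a)=1$, and put $w(a)=2$ if $a$ is non-zero and singular. For $v=(v_1,v_2,v_3)\in R^3$, put $w^3(v)=\sum_iw(v_i)$. Then $w^3(v)\equiv q^3(v)\pmod2$.

\subsection{VOAs $V_{\sqrt2E_8}^+$ and $V^\natural$}
We work over $\C$, use the terminology of \cite{FLM,FHL}, and write $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$. A VOA $W$ is {\it of CFT type} if $W=\bigoplus_{n\ge0}W_n$ and $W_0=\C\1$. A subVOA is {\it full} if it contains the Virasoro element, and a {\it full embedding} is an isomorphism onto a full subVOA. For a module $M$ and an automorphism $g$, the module $g\circ M$ is the same graded space with vertex operators $Y_M(g^{-1}u,z)$. In a simple VOA, we have (\cite[Proposition 11.9]{DL})
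\begin{equation}\label{nonzero}
Y(x,z)y\neq0\quad\text{whenever }x\neq0\text{ and }y\neq0.
\end{equation}

Set $L=\sqrt2E_8$. Let $V=V_L^+$ and $V_L^-$ be the eigenspaces in the lattice VOA $V_L$ of the standard lift of $-1$. From now on, except in Section 2, $R$ denotes the set of isomorphism classes of irreducible $V$-modules, and $M^a$ is a module in the class $a$.

\begin{pro}\label{Facts}
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite{FLM,DGH})} $V$ is simple, rational and of CFT type, with $V_1=0$ and $\dim V_2=156$. The $V$-module $V_L^-$ is irreducible.
\item {\rm (\cite{AD,ADL})} $R$ is a $10$-dimensional vector space over $\F_2$ with $M^0=V$. The space of intertwining operators of type $M^a\times M^b\to M^c$ has dimension $1$ if $c=a+b$, and is zero otherwise.
\item {\rm (\cite[Section 2.1, Theorem 3.8]{Sh04})} $R$ has a non-singular quadratic form $q$ of plus type such that $M^a$ has lowest weight $w(a)/2$. The lowest weight space has dimension $1$ if $w(a)=1$, and dimension $8$ if $w(a)=2$.
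\item {\rm (\cite{Gr98}, \cite[Theorem 4.5]{Sh04})} The action $M\mapsto g\circ M$ gives an isomorphism $\Aut(V)\to O(R)$.
\end{enumerate}
\end{pro}

By \cite[Section 4.7]{FHL} and \cite{DMZ}, the VOA $U=V^{\otimes3}$ is rational. Its irreducible modules are the $M^v=M^{v_1}\otimes M^{v_2}\otimes M^{v_3}$, $v\in R^3$, and its fusion rules are given by addition in $R^3$. The lowest weight of $M^v$ is $w^3(v)/2$. For a subspace $\cS$ of $R^3$, set $\fV(\cS)=\bigoplus_{v\in\cS}M^v$. We identify the subgroup $\Gamma=\Aut(V)\wr\Sym_3$ of $\Aut(U)$ with $O(R)\wr\Sym_3$, so that $g\circ M^v\cong M^{gv}$ for $g\in\Gamma$.

\begin{pro}\label{Moon} {\rm (\cite{FLM})} The VOA $V^\natural$ is simple and of CFT type, with $V^\natural_1=0$ and $\dim V^\natural_2=196884$. It has $V_\Lambda^+$ as a full subVOA, where $\Lambda$ is the Leech lattice.
\end{pro}

The vectors of $\Lambda$ supported on an octad form a copy of $L$ (\cite{CS}). Three disjoint octads therefore give $L\oplus L\oplus L\subset\Lambda$, and hence a full embedding
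\begin{equation}\label{iota}
\iota:U\longrightarrow V_{L\oplus L\oplus L}^+\subset V_\Lambda^+\subset V^\natural.
\end{equation}

\subsection{Simple current extensions}
The next lemma is standard (\cite[Proposition 5.3]{DM}, \cite[Sections 1.1 and 2]{Sh07}). We recall the proof, which uses only the fusion rules.

\begin{lem}\label{SCE} Let $W$ be a simple VOA of CFT type, regarded as a $U$-module through a full embedding $\phi:U\to W$.
\begin{enumerate}[{\rm (1)}]
\item $W\cong\fV(\cS_\phi)$ as $U$-modules for a unique totally singular subspace $\cS_\phi$ of $R^3$.
\item The automorphisms of $W$ fixing $\phi(U)$ pointwise form the group $\cS_\phi^*$, where $\chi\in\cS_\phi^*$ acts on $M^v$ by $\chi(v)$.
\item Let $\phi':U\to W'$ be another such embedding. Then $\cS_\phi=\cS_{\phi'}$ if and only if $\phi'=f\phi$ for some VOA isomorphism $f:W\to W'$.
\end{enumerate}
\end{lem}
\begin{proof}
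(1) The module $W$ is completely reducible, and $U$ occurs in it once because $W_0=\C\1$. Suppose that $j:M^v\to W$ is a non-zero homomorphism. For $k\in\Hom_U(M^v,W)$, the intertwining operator $(x,y)\mapsto Y(kx,z)jy$ takes values in $\phi(U)$, since $v+v=0$. By (\ref{nonzero}), it vanishes only for $k=0$. The space of such operators is one-dimensional, so $M^v$ occurs once. Let $\cS_\phi$ be the set of those $v$ which occur. By (\ref{nonzero}) and the fusion rules, $\cS_\phi$ is a subspace and $Y$ restricts to non-zero intertwining operators $M^u\times M^v\to M^{u+v}$ for $u,v\in\cS_\phi$. This subspace is totally singular because the weights of $W$ are integers.

(2) By Schur's lemma, such an automorphism is a scalar $\chi(v)$ on each $M^v$. A map of this form preserves $Y$ exactly when $\chi(u+v)=\chi(u)\chi(v)$.

(3) The ``if'' part is clear. Suppose that $\cS_\phi=\cS_{\phi'}$, and identify $W$ with $W'$ as $U$-modules so that $\phi=\phi'$. On $M^u\times M^v$ we have $Y'=c(u,v)Y$ for some $c(u,v)\in\C^\times$, with $c(0,v)=c(v,0)=1$. Comparing the locality of $Y$ with that of $Y'$ and using (\ref{nonzero}), we get
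$$c(u,v+s)c(v,s)=c(v,u+s)c(u,s).$$
The case $s=0$ shows that $c$ is symmetric, and the identity then says that $c$ is a $2$-cocycle. The abelian extension of $\cS_\phi$ defined by $c$ splits, since $\C^\times$ is divisible. Thus $c(u,v)=\lambda(u+v)\lambda(u)^{-1}\lambda(v)^{-1}$ for some function $\lambda$ with $\lambda(0)=1$. Let $f$ act on $M^v$ by $\lambda(v)$.
\end{proof}

\section{Gluing of quadratic spaces}
In this section, $(R,q)$ is any space as in Section 1.1. We consider totally singular subspaces $\cS$ of $R^3$ such that
\begin{equation}\label{Cond}
w^3(v)\ge4\quad\text{for all }v\in\cS\setminus\{0\},
\end{equation}
and we call $\cS$ {\it admissible} if moreover $\dim\cS=3m$. The group $O(R)\wr\Sym_3$ permutes the admissible subspaces.

\subsection{Subspaces as graphs of isometries}
Set $K_i(\cS)=\{v\in\cS\mid v_i=0\}$.

\begin{lem}\label{Ker} Let $\cS$ be a subspace satisfying {\rm (\ref{Cond})}, and let $j\neq i$. Then $v\mapsto v_j$ maps $K_i(\cS)$ injectively onto a totally singular subspace of $R$. In particular, $\dim K_i(\cS)\le m$.
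\end{lem}
\begin{proof}
Since $w\le2$, the two other coordinates of a non-zero $v\in K_i(\cS)$ both have $w=2$. That is, they are non-zero and singular.
\end{proof}

Our reference point is the subspace used by Lepowsky and Meurman \cite{LM}:
$$\cS_0=\{(a_1+b,a_2+b,a_3+b)\mid a_i\in\Phi,\ b\in\Psi,\ a_1+a_2+a_3=0\}.$$
It has dimension $3m$, and $q^3=\sum_i\langle a_i,b\rangle=0$ on it. A vector of $\cS_0$ with a zero coordinate is a permutation of $(a,a,0)$ with $a\in\Phi$. For every other vector of $\cS_0$, the number $w^3$ is even and at least $3$. Hence $\cS_0$ is admissible. Identifying $R^2\oplus0$ with $R^2$, we have
$$K_3(\cS_0)=\Delta,\quad\text{where }\Delta=\{(a,a)\mid a\in\Phi\}.$$

\begin{lem}\label{Glue} Let $\cS$ be admissible with $K_3(\cS)=\Delta$. Then there is exactly one $h\in O(R)$ such that $(1,1,h)\cS=\cS_0$.
\end{lem}
\begin{proof}
By (\ref{Cond}), the projection $\cS\to R^2$ to the first two coordinates is injective. Its image lies in $\Delta^\perp\subset R^2$, which has dimension $3m=\dim\cS$. Hence $\cS$ is the graph of a linear map $\Delta^\perp\to R$ with kernel $\Delta$. The induced map $f:\Delta^\perp/\Delta\to R$ is bijective by dimension, and it is an isometry because $\cS$ is totally singular. Let $f_0$ be the isometry obtained from $\cS_0$ in the same way. Then $(1,1,h)\cS=\cS_0$ if and only if $h=f_0f^{-1}$.
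\end{proof}

\subsection{Uniqueness and the stabilizer}

\begin{thm}\label{Quad}
\begin{enumerate}[{\rm (1)}]
\item $O(R)^3$ is transitive on the admissible subspaces of $R^3$.
\item The stabilizer in $O(R)\wr\Sym_3$ of an admissible subspace has the shape $2^{m(m-1)}:(\SL_m(2)\times\Sym_3)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\cS$ be admissible. Then $\dim K_3(\cS)\ge3m-2m=m$. By Lemma \ref{Ker}, $K_3(\cS)=\{(\alpha a,\beta a)\mid a\in\Phi\}$ for injective linear maps $\alpha,\beta:\Phi\to R$ with totally singular images. Extend them to elements of $O(R)$ by Witt's theorem, and apply Lemma \ref{Glue} to $(\alpha^{-1},\beta^{-1},1)\cS$.

(2) By (1), it suffices to consider $\cS_0$. Let $P$ be its stabilizer in $O(R)^3$. If $(g_1,g_2,g_3)\in P$, then $(g_1,g_2)$ preserves $\Delta$. Conversely, if $(g_1,g_2)$ preserves $\Delta$, then Lemma \ref{Glue} applied to $(g_1,g_2,1)\cS_0$ gives a unique $g_3$ with $(g_1,g_2,g_3)\in P$. Thus $P$ projects isomorphically onto the stabilizer of $\Delta$ in $O(R)^2$.

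A pair $(g_1,g_2)$ preserves $\Delta$ exactly when $g_1$ and $g_2$ preserve $\Phi$ and agree on it. By Lemma \ref{Witt} (2), these pairs form $(N\times N):D$, with $D$ embedded diagonally. The diagonal copy of $D$ in $O(R)^3$ preserves $\cS_0$, so $P=Q:D$ with $Q\cong N\times N$. Here $Q$ is the largest normal $2$-subgroup of $P$, since $\SL_m(2)$ has no non-trivial one. Finally, $\Sym_3$ preserves $\cS_0$, so it normalizes $P$ and $Q$, and it commutes with the diagonal $D$. The full stabilizer is therefore $Q:(D\times\Sym_3)$.
\end{proof}

\begin{rem}\label{Autw} In \cite{Sh11}, the stabilizer is taken in the group $\Aut(R^3,w^3)$ of all linear automorphisms preserving $w^3$. For $m=5$, we check that this group is $O(R)\wr\Sym_3$. Given non-zero $a,b\in R$, choose $c$ with $\langle a,c\rangle=\langle b,c\rangle=1$. The space $\{a,b,c\}^\perp$ has dimension at least $7$, so it contains some $d$ with $q(d)=1$. One of $c$ and $c+d$ is then non-singular, and it is orthogonal to neither $a$ nor $b$. Hence the non-singular vectors span $R$ and form a connected graph under non-orthogonality. It follows that the three summands of $R^3$ are the spans of the components of the non-orthogonality graph on $\{v\mid w^3(v)=1\}$. A linear automorphism preserving $w^3$ preserves $q^3$, and so it permutes the summands isometrically.
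\end{rem}

\section{Application to the moonshine VOA}
We return to the space $R$ of irreducible $V$-modules, for which $m=5$.

\subsection{Embeddings of $U$ into $V^\natural$}

\begin{pro}\label{Max} For every full embedding $\phi:U\to V^\natural$, the subspace $\cS_\phi$ is admissible.
\end{pro}
\begin{proof}
Write $\cS=\cS_\phi$. For non-zero $v\in\cS$, the lowest weight $w^3(v)/2$ of $M^v$ is a positive integer, and it is not $1$ because $V_1^\natural=0$. Thus (\ref{Cond}) holds. By Proposition \ref{Facts}, the vectors $v\in\cS$ contribute to $\dim V_2^\natural$ as follows.
\begin{itemize}
\item The zero vector contributes $\dim U_2=3\times156$.
\item A non-zero vector with a zero coordinate contributes $8^2$. By Lemma \ref{Ker}, there are at most $3\times31$ such vectors.
\item Any other vector contributes $8$ if $(w(v_1),w(v_2),w(v_3))$ is a permutation of $(1,1,2)$, and $0$ otherwise.
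\end{itemize}
Therefore
$$196884\le3\times156+3\times31\times8^2+8\,|\cS|=6420+8\,|\cS|.$$
This gives $|\cS|\ge23808>2^{14}$. Since $\cS$ is totally singular, $\dim\cS=15$.
\end{proof}

\subsection{The automorphism group of $U$}

\begin{pro}\label{AutU} $\Aut(U)=\Gamma$.
\end{pro}
\begin{proof}
For a $U$-module $M$, set
$$C(M)=\{u\in U\mid u_{(n)}M_1=0\text{ for all }n\ge0\}.$$
This depends only on the isomorphism class of $M$, and $C(g\circ M)=gC(M)$ for $g\in\Aut(U)$. Hence $\Aut(U)$ permutes the subspaces $C(M^v)$ for which $\dim M^v_1=8$. By Proposition \ref{Facts}, the $v$ in question are the permutations of $(a,0,0)$ with $a$ non-zero and singular. By Witt's theorem, they form one $\Gamma$-orbit.

One of these modules is $M=V_L^-\otimes V\otimes V$. Since $L$ has no roots, $M_1$ consists of the vectors $h(-1)\1\otimes\1\otimes\1$ with $h\in\C\otimes L$. By skew symmetry in the VOA $V_L\otimes V\otimes V$, a vector $u\in U$ lies in $C(M)$ if and only if it is killed by $h(n)\otimes1\otimes1$ for all $h$ and all $n\ge0$. The common kernel of these $h(n)$ on $V_L$ is $\C\1$. Hence $C(M)=\1\otimes V\otimes V$.

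Consequently $\Aut(U)$ permutes $\1\otimes V\otimes V$, $V\otimes\1\otimes V$ and $V\otimes V\otimes\1$. It then permutes their pairwise intersections, which are the three tensor factors. An automorphism preserving each factor fixes their Virasoro elements, because it fixes the sum of these. It therefore lies in $\Aut(V)^3$, as the factors generate $U$.
\end{proof}

\begin{note} This is the case of three factors in \cite[Proposition 4.16]{Sh11}. The argument there passes to the action of $\Aut(U)$ on $R^3$, and so requires this action to be faithful. Here faithfulness is a consequence.
\end{note}

\subsection{Conjugacy and the stabilizer of $U$}

\begin{thm}\label{Main} Let $U=(V_{\sqrt2E_8}^+)^{\otimes3}$, and let $\cS$ be a maximal totally singular subspace of $R^3$ satisfying {\rm (\ref{Cond})}.
\begin{enumerate}[{\rm (1)}]
\item The $U$-module structure of $\fV(\cS)$ extends to a simple VOA structure, and every such structure is isomorphic to $V^\natural$.
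\item The group $G=\Aut(\fV(\cS))\cong\Aut(V^\natural)$ is transitive on the full subVOAs isomorphic to $U$.
\item Let $H$ be the stabilizer of $U$ in $G$. Then $H=N_G(\cS^*)$, and $H/\cS^*$ is isomorphic to the stabilizer of $\cS$ in $O(R)\wr\Sym_3=\Aut(R^3,w^3)$. In particular, $H$ has the shape
$$2^{15}.(2^{20}:(\SL_5(2)\times\Sym_3)).$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $\psi:U\to V^\natural$ be any full embedding. By the definition of $g\circ M$,
\begin{equation}\label{equiv}
\cS_{\psi g^{-1}}=g\,\cS_\psi\quad\text{for }g\in\Gamma.
\end{equation}
Hence, by Proposition \ref{Max} and Theorem \ref{Quad} (1),
\begin{equation}\label{move}
\cS_{\psi g}=\cS\quad\text{for some }g\in\Gamma.
\end{equation}

(1) Applying (\ref{move}) to the embedding $\iota$ of (\ref{iota}), we obtain a full embedding $\phi:U\to V^\natural$ with $\cS_\phi=\cS$. So $\phi$ extends to an isomorphism of $U$-modules $\fV(\cS)\to V^\natural$, along which we pull back the VOA structure. By Lemma \ref{SCE} (3), any other simple VOA structure extending the module structure is isomorphic to this one by a map which is the identity on $U$. We now identify $\fV(\cS)$ with $V^\natural$, so that $\phi$ is the inclusion of $U$.

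(2) A full subVOA $X\cong U$ is the image of a full embedding $\psi$. Take $g$ as in (\ref{move}). By Lemma \ref{SCE} (3), $\psi g=f\phi$ for some $f\in G$. Then $X=f(U)$.

(3) By Proposition \ref{AutU}, restriction to $U$ is a homomorphism $H\to\Gamma$. Its kernel is $\cS^*\cong2^{15}$ by Lemma \ref{SCE} (2). An element $g\in\Gamma$ lies in its image if and only if $\phi g=f\phi$ for some $f\in G$. By Lemma \ref{SCE} (3) and (\ref{equiv}), this means that $g\cS=\cS$. Theorem \ref{Quad} (2) now gives the shape of $H$, and Remark \ref{Autw} gives $O(R)\wr\Sym_3=\Aut(R^3,w^3)$. Finally, $H$ normalizes the kernel $\cS^*$. Conversely, $N_G(\cS^*)$ preserves the fixed space of $\cS^*$, which is $U$.
\end{proof}

\begin{rem} The proof of Proposition \ref{Max} needs only $\dim V_2^\natural>6420+8\times2^{14}=137492$. So the same argument shows the following. If a simple VOA $W$ of CFT type has a full subVOA isomorphic to $U$, and if $W_1=0$ and $\dim W_2>137492$, then $W\cong V^\natural$. No assumption on the modules of $W$ is needed.
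\end{rem}

\begin{note} Since $V^\natural$ is holomorphic \cite{Do}, so is $\fV(\cS)$, although we have not used this. Our proof starts from the existence of $V^\natural$, so it does not replace the construction in \cite{Sh11} where an independent existence proof is wanted, as in \cite{GL}. Nor does it address the constructions there with other VOAs or more tensor factors.
\end{note}

\end{document}
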